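\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lap}{{\mathcal L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Membership in a composition $C^*$-algebra]{A short proof of the membership
theorem for singly generated composition $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a linear-fractional non-automorphism of the unit disk that carries
one boundary point to a different one. Kriete, MacCluer and Moorhouse found all
linear-fractional composition operators on $H^2$ belonging to $C^*(\cp,\K)$, the
unital $C^*$-algebra generated by $\cp$ and the compact operators. We give a short,
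self-contained proof of their theorem by means of the Laplace transform. The argument
also shows that every composition operator in this algebra, apart from the identity,
is a compact perturbation of a sum of at most two linear-fractional ones.
\end{abstract}

\maketitle

\section{Introduction}

Each analytic map $\psi$ of the unit disk $\D$ into itself induces a bounded
composition operator $C_\psi f=f\circ\psi$ on the Hardy space $H^2$. We fix once and
for all a map $\varphi$ subject to
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
\varphi\mbox{ is a linear-fractional self-map of }\D\mbox{ and not an automorphism,}\\
\varphi(\zeta)=\eta,\mbox{ where }\zeta,\eta\in\partial\D\mbox{ and }\zeta\neq\eta,
\end{array}\right.
\end{equation}
and we write $\A=C^*(\cp,\K)$ for the unital $C^*$-algebra generated by $\cp$ and the
ideal $\K$ of compact operators. The notation $S\equiv T$ means that $S-T$ is compact.

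Kriete, MacCluer and Moorhouse identified $\A/\K$ with an algebra of $2\times2$ matrix
functions in \cite{kmm1}, and in \cite{kmm2} they asked which operators $C_\psi$ belong
to $\A$. Their answer involves four conditions:
\begin{itemize}
\item[(a)] $\psi(\zeta)=\eta$ and $\psi'(\zeta)=\varphi'(\zeta)$;
\item[(b)] $\psi(\zeta)=\zeta$ and $\psi'(\zeta)=1$;
\item[(c)] $\psi(\eta)=\zeta$ and $\psi'(\eta)=1/\varphi'(\zeta)$;
\item[(d)] $\psi(\eta)=\eta$ and $\psi'(\eta)=1$.
\end{itemize}
Their main result \cite[Theorem 5]{kmm2} concerns a linear-fractional $\psi$, other
than the identity, with $\|\psi\|_\infty=1$. It says that $C_\psi\in\A$ exactly when
$\psi$ is a non-automorphism satisfying one of (a)--(d). They also obtained necessary
conditions of the same kind for arbitrary $\psi$.

The necessity proof in \cite{kmm2} rests on the structure theory of \cite{kmm1}, and
so on Cowen's adjoint formula \cite{cow}. It also uses lower bounds for essential norms
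due to Berkson \cite{b}, Shapiro and Sundberg \cite{ss}, and Kriete and Moorhouse
\cite{km}. For sufficiency, the $C^*$-algebra of the parabolic non-automorphisms is
first computed by means of joint essential spectra and analytic continuation. The
algebra $\A$ is then compared with those generated by composites of $\varphi$ with
parabolic maps. Quertermous \cite{q} later used largely the same tools for maps with a
boundary fixed point.

The proof given here needs none of these results. We attach a half-plane coordinate to
each of $\zeta$ and $\eta$, scaled so that $\varphi$ becomes a translation. The
linear-fractional non-automorphisms satisfying (a)--(d) are then just the translations
from one coordinate to the other or to itself. The Laplace transform turns their
composition operators into multiplications by exponentials, up to a Hilbert--Schmidt
error. Sufficiency follows from the Stone--Weierstrass theorem, and necessity from
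evaluating $C_\psi$ between two reproducing kernels. The entire proof consists of
Section 2, Lemma~\ref{kernels} and Theorem~\ref{necessary}; it is assembled in
Theorem~\ref{main}.

Two of the ingredients have a history. That a translation is a Fourier multiplier is
classical. G\"ul \cite{gul1}, \cite{gul2} has used this fact to place parabolic and
quasi-parabolic composition operators in algebras of Toeplitz operators and Fourier
multipliers, and the case $\alpha=\beta$ of Lemma~\ref{translation} is a variant of his
formula. The idea of letting kernels approach the boundary along an internally tangent
circle, which we use in Theorem~\ref{sum}, comes from \cite{km} and \cite{kmm2}.

Theorem~\ref{sum} goes beyond \cite{kmm2}. With no regularity assumption on $\psi$, it
shows that if $C_\psi\neq I$ lies in $\A$, then $C_\psi$ is congruent modulo $\K$ to a
sum of at most two linear-fractional composition operators. Sections 5 and 6 recover
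the results of \cite{kmm2} on the parabolic algebra and on maps that are not
linear-fractional. We do not revisit Theorems 6 and 7 of that paper, which play no part
in the classification.

\section{A model on the half-line}

Let $F(\psi)$ be the set of points of $\partial\D$ at which $\psi$ has a finite angular
derivative. We use the Julia--Carath\'eodory theorem \cite[Section 2.3]{cm} in two
standard forms. First, if $\gamma\in F(\psi)$ and $z\to\gamma$ radially, then $\psi(z)$
tends to a point $\psi(\gamma)$ of $\partial\D$, and
\begin{equation}\label{jc}
\frac{1-|\psi(z)|^2}{1-|z|^2}\ \longrightarrow\ |\psi'(\gamma)|
=\frac{\gamma\,\psi'(\gamma)}{\psi(\gamma)}\in(0,\infty).
\end{equation}
Second, if $\Phi$ is an analytic self-map of the half-plane $\Omega=\{w:\re w>0\}$,
then $\Phi(x)/x$ has a limit in $[0,\infty)$ as $x\to+\infty$.

Put $E=\{\zeta,\eta\}$, $s_\zeta=s=1/|\varphi'(\zeta)|$ and $s_\eta=1$. For
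$\alpha\in E$ the function
$$\tau_\alpha(z)=s_\alpha\,\frac{\alpha+z}{\alpha-z}$$
maps $\D$ onto $\Omega$ and sends $\alpha$ to $\infty$. Given $\psi$ and
$\alpha,\beta\in E$, set
$$\Phi_{\alpha\beta}=\tau_\beta\circ\psi\circ\tau_\alpha^{-1},\qquad
\lambda_{\alpha\beta}=\lim_{x\to+\infty}\frac{\Phi_{\alpha\beta}(x)}{x}.$$
Since
$$\frac{\tau_\beta(\psi(z))}{\tau_\alpha(z)}=\frac{s_\beta}{s_\alpha}\cdot
\frac{\beta+\psi(z)}{\alpha+z}\cdot\frac{\alpha-z}{\beta-\psi(z)},$$
we have $\lambda_{\alpha\beta}>0$ exactly when $\alpha\in F(\psi)$ and
$\psi(\alpha)=\beta$. In that case
$\lambda_{\alpha\beta}=s_\beta\beta/(s_\alpha\alpha\psi'(\alpha))$. By (\ref{jc}),
$\varphi'(\zeta)=\eta/(s\zeta)$, so conditions (a), (b), (c), (d) read, respectively,
\begin{equation}\label{abcd}
\lambda_{\zeta\eta}=1,\qquad\lambda_{\zeta\zeta}=1,\qquad
\lambda_{\eta\zeta}=1,\qquad\lambda_{\eta\eta}=1.
\end{equation}

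If $\psi$ is linear-fractional and $\psi(\alpha)=\beta$, then $\Phi_{\alpha\beta}$
fixes $\infty$. Hence $\Phi_{\alpha\beta}(w)=\lambda_{\alpha\beta}w+a$ with
$\re a\geq0$, and $\re a=0$ exactly when $\psi$ is an automorphism. The
linear-fractional non-automorphisms satisfying one of (a)--(d) are therefore precisely
the maps
\begin{equation}\label{chi}
\chi^a_{\alpha\beta}=\tau_\beta^{-1}\circ(\tau_\alpha+a),\qquad
\alpha,\beta\in E,\quad a\in\Omega .
\end{equation}
In particular $\varphi=\chi^{a_0}_{\zeta\eta}$ for some $a_0\in\Omega$.

Let $k_u(z)=1/(1-\bar uz)$ be the reproducing kernel of $H^2$, and let
$\hat k_u=k_u/\|k_u\|$. Write $L^2=L^2(0,\infty)$ and
$\Lap h(w)=\int_0^\infty h(t)e^{-wt}\,dt$. For $w\in\Omega$ let $e_w$ be the unit
vector $\sqrt{2\re w}\,e^{-\bar wt}$ in $L^2$. Our first lemma is a form of the
Paley--Wiener theorem.

\begin{lemma}\label{pw}
Let $g_\alpha=(\tau_\alpha+s_\alpha)/\sqrt{2s_\alpha}$. The formula
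$U_\alpha h=g_\alpha\cdot(\Lap h)\circ\tau_\alpha$ defines a unitary operator from
$L^2$ onto $H^2$. If $w=\tau_\alpha(z)$, then
\begin{equation}\label{ue}
U_\alpha e_w=\sqrt{2\re w}\;k_z\big/\,\overline{g_\alpha(z)},
\end{equation}
which is a unimodular multiple of $\hat k_z$.
\end{lemma}

\begin{proof}
Let $h_u(t)=\overline{g_\alpha(u)}\exp(-t\,\overline{\tau_\alpha(u)})$. Since
$g_\alpha(z)=\sqrt{2s_\alpha}/(1-\bar\alpha z)$, we find
$$\langle h_u,h_z\rangle=
\frac{g_\alpha(z)\overline{g_\alpha(u)}}{\tau_\alpha(z)+\overline{\tau_\alpha(u)}}
=\frac1{1-\bar uz}=\langle k_u,k_z\rangle .$$
The $h_u$ have dense span in $L^2$ because $\Lap$ is one-to-one. So there is a unitary
$U_\alpha$ with $U_\alpha h_u=k_u$ for all $u\in\D$. This gives (\ref{ue}), and
$(U_\alpha h)(z)=\langle h,h_z\rangle=g_\alpha(z)\Lap h(\tau_\alpha(z))$.
\end{proof}

For a bounded function $m$ on $[0,\infty)$, let $M_m$ be multiplication by $m$ on
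$L^2$, and define
$$W_{\alpha\beta}(m)=U_\alpha M_mU_\beta^*,\qquad
\kappa_{\alpha\beta}=\sqrt{s_\alpha/s_\beta}.$$
Clearly
\begin{equation}\label{rules}
W_{\alpha\beta}(m)^*=W_{\beta\alpha}(\bar m),\qquad
W_{\alpha\beta}(m)W_{\beta\delta}(n)=W_{\alpha\delta}(mn).
\end{equation}

We need one simple test for compactness. Let $R$ be a linear map from $L^2$ or $H^2$
into $H^2$, with $|(Rh)(z)|\leq C\|h\|$ for all $h$ and all $z\in\D$. Then $R$ is
Hilbert--Schmidt. Indeed, $\sum_n|(Rh_n)(z)|^2\leq C^2$ for any orthonormal basis
$\{h_n\}$, and averaging over $|z|=r$ and letting $r\to1$ gives
$\sum_n\|Rh_n\|^2\leq C^2$. In particular, $C_\psi$ is compact when
$\|\psi\|_\infty<1$.

\begin{lemma}\label{translation}
If $\psi=\chi^a_{\alpha\beta}$ with $a\in\Omega$, then
$C_\psi\equiv\kappa_{\alpha\beta}W_{\alpha\beta}(e^{-at})$.
\end{lemma}

\begin{proof}
Put $Rh=(\Lap h)\circ(\tau_\alpha+a)$. Since $\tau_\beta\circ\psi=\tau_\alpha+a$,
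$$C_\psi U_\beta h=\frac{\tau_\alpha+a+s_\beta}{\sqrt{2s_\beta}}\,Rh,\qquad
\kappa_{\alpha\beta}U_\alpha(e^{-at}h)=\frac{\tau_\alpha+s_\alpha}{\sqrt{2s_\beta}}\,Rh .$$
The difference is a constant multiple of $Rh$. By the Cauchy--Schwarz inequality
$|(Rh)(z)|\leq\|h\|/\sqrt{2\re a}$, so $R$ is compact.
\end{proof}

Let $C_0$ denote the continuous functions on $[0,\infty)$ that vanish at infinity. The
next result is a concrete version of the matrix description of $\A/\K$ in \cite{kmm1}.

\begin{prop}\label{structure}
The algebra $\A$ consists exactly of the operators
\begin{equation}\label{form}
cI+\sum_{\alpha,\beta\in E}W_{\alpha\beta}(m_{\alpha\beta})+K,\qquad
c\in{\mathbb C},\quad m_{\alpha\beta}\in C_0,\quad K\in\K .
\end{equation}
\end{prop}

\begin{proof}
Put $f=e^{-a_0t}$ and $X=W_{\zeta\eta}(f)$. By Lemma~\ref{translation},
$\cp\equiv\sqrt s\,X$, so $X\in\A$. We have $X^*X=W_{\eta\eta}(|f|^2)$ and
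$XX^*=W_{\zeta\zeta}(|f|^2)$. By the Stone--Weierstrass theorem, the polynomials in
$|f|^2$ without constant term are dense in $C_0$. So $\A$ contains $W_{\eta\eta}(C_0)$
and $W_{\zeta\zeta}(C_0)$. Next, $XW_{\eta\eta}(m)=W_{\zeta\eta}(fm)$, and $fC_0$ is
dense in $C_0$ because $f$ has no zeros. So $\A$ contains $W_{\zeta\eta}(C_0)$ and,
by taking adjoints, $W_{\eta\zeta}(C_0)$. Thus every operator (\ref{form}) lies in $\A$.

For the converse, note that $\varphi$ maps $\overline\D$ into $\D\cup\{\eta\}$ and
sends only $\zeta$ to $\eta$. As $\zeta\neq\eta$, we get
$\|\varphi\circ\varphi\|_\infty<1$. Hence $X^2$ is compact, and so is
$M_fU_\eta^*U_\zeta M_f$. By the density of $fC_0$, the operator
$M_mU_\eta^*U_\zeta M_n$ is compact for all $m,n\in C_0$, as is its adjoint. In other
words,
$$W_{\alpha\beta}(m)W_{\gamma\delta}(n)\equiv0\qquad
(\beta\neq\gamma,\ \ m,n\in C_0).$$
Together with (\ref{rules}), this says that sending $cI+[m_{\alpha\beta}]$ to the coset
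of (\ref{form}) is a $*$-homomorphism from the unitization of $M_2(C_0)$ into the
Calkin algebra. A $*$-homomorphism of $C^*$-algebras has closed range. The operators
(\ref{form}) therefore form a unital $C^*$-algebra. It contains $\cp$ and $\K$, and
hence $\A$.
\end{proof}

In particular, $\A$ depends only on $\zeta$, $\eta$ and $\varphi'(\zeta)$, which is
Theorem 4 of \cite{kmm2}.

\section{Necessary conditions}

We first show that, near a pair of boundary points, kernels detect at most one term of
the sum in (\ref{form}).

\begin{lemma}\label{kernels}
Suppose $A\equiv\sum_{\alpha,\beta\in E}W_{\alpha\beta}(m_{\alpha\beta})$ with all
$m_{\alpha\beta}\in C_0$.
\begin{itemize}
\item[(i)] If $(z,u)$ tends to a point of $\partial\D\times\partial\D$ outside
$E\times E$, then $\langle A\hat k_u,\hat k_z\rangle\to0$.
\item[(ii)] If $\alpha,\beta\in E$ and $v,w\to\infty$ in $\Omega$, then
$\langle AU_\beta e_v,U_\alpha e_w\rangle-\langle m_{\alpha\beta}e_v,e_w\rangle\to0$.
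\end{itemize}
\end{lemma}

\begin{proof}
Let $(z,u)\to(\gamma,\delta)\in\partial\D\times\partial\D$. Compact operators
contribute nothing in the limit, because $\hat k_u\to0$ weakly. For $m\in C_0$,
Lemma~\ref{pw} gives
$$|\langle W_{\alpha\beta}(m)\hat k_u,\hat k_z\rangle|
=|\langle me_{\tau_\beta(u)},e_{\tau_\alpha(z)}\rangle|
\leq\min\{\|me_{\tau_\beta(u)}\|,\|me_{\tau_\alpha(z)}\|\}.$$
If $(\alpha,\beta)\neq(\gamma,\delta)$, then one of $\tau_\alpha(z)$, $\tau_\beta(u)$
has real part tending to $0$. By dominated convergence,
$$\|me_w\|^2=\int_0^\infty\Big|m\Big(\frac t{2\re w}\Big)\Big|^2e^{-t}\,dt\to0
\qquad\mbox{as }\re w\to0 .$$
So every term with $(\alpha,\beta)\neq(\gamma,\delta)$ tends to $0$. This proves (i).
For (ii) take $z=\tau_\alpha^{-1}(w)$ and $u=\tau_\beta^{-1}(v)$, so that
$(z,u)\to(\alpha,\beta)$, and use Lemma~\ref{pw}.
\end{proof}

Call a point $\alpha\in F(\psi)$ {\it admissible} if $\alpha=\zeta$ and (a) or (b)
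holds, or if $\alpha=\eta$ and (c) or (d) holds.

\begin{thm}\label{necessary}
Let $\psi$ be an analytic self-map of $\D$, other than the identity, with
$C_\psi\in\A$. Then every point of $F(\psi)$ is admissible.
\end{thm}

\begin{proof}
By Proposition~\ref{structure} we may write
\begin{equation}\label{rep}
C_\psi\equiv cI+\sum_{\alpha,\beta\in E}\kappa_{\alpha\beta}
W_{\alpha\beta}(m_{\alpha\beta}),\qquad m_{\alpha\beta}\in C_0 .
\end{equation}
As $z$ tends to any $\gamma\in\partial\D\setminus E$, Lemma~\ref{kernels}(i) gives
$$\frac{1-|z|^2}{1-\bar z\psi(z)}=\langle C_\psi\hat k_z,\hat k_z\rangle\to c .$$
If $c\neq0$, this forces $\psi(z)\to\gamma$ for every such $\gamma$, and then $\psi$ is
the identity. Hence $c=0$.

Now let $\gamma\in F(\psi)$ and let $z\to\gamma$ radially. By (\ref{jc}),
$$\langle C_\psi\hat k_{\psi(z)},\hat k_z\rangle
=\Big(\frac{1-|z|^2}{1-|\psi(z)|^2}\Big)^{1/2}\to|\psi'(\gamma)|^{-1/2}\neq0 .$$
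By Lemma~\ref{kernels}(i), both $\gamma$ and $\psi(\gamma)$ lie in $E$.

It remains to find the derivative. Fix any $\alpha,\beta\in E$, and drop these
subscripts from $\Phi$, $\lambda$, $\kappa$ and $m$. With $z=\tau_\alpha^{-1}(w)$,
Lemma~\ref{pw} gives
$$\langle C_\psi U_\beta e_v,U_\alpha e_w\rangle
=\sqrt{2\re w}\;\frac{(U_\beta e_v)(\psi(z))}{g_\alpha(z)}
=2\kappa\sqrt{\re v\,\re w}\;
\frac{\Phi(w)+s_\beta}{(w+s_\alpha)(\Phi(w)+\bar v)} .$$
On the other hand,
$\langle\kappa me_v,e_w\rangle=2\kappa\sqrt{\re v\,\re w}\,\Lap m(w+\bar v)$. So
Lemma~\ref{kernels}(ii) says that
\begin{equation}\label{key}
\sqrt{\re v\,\re w}\left\{\frac{\Phi(w)+s_\beta}{(w+s_\alpha)(\Phi(w)+\bar v)}
-\Lap m(w+\bar v)\right\}\to0\qquad\mbox{as }v,w\to\infty .
\end{equation}
Take $w=x$ and $v=\mu x$ with $\mu>0$ fixed, and let $x\to+\infty$. Since
$\Phi(x)/x\to\lambda$ and $x\Lap m((1+\mu)x)\to m(0)/(1+\mu)$, we obtain
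$$\frac\lambda{\lambda+\mu}=\frac{m(0)}{1+\mu}\qquad\mbox{for all }\mu>0 .$$
Clearing denominators and comparing coefficients of $\mu$ gives $m(0)=\lambda$ and
$\lambda=\lambda^2$. Thus
\begin{equation}\label{zeroone}
m_{\alpha\beta}(0)=\lambda_{\alpha\beta}\in\{0,1\}.
\end{equation}
If $\alpha\in F(\psi)$ and $\beta=\psi(\alpha)$, then $\lambda_{\alpha\beta}>0$, so
$\lambda_{\alpha\beta}=1$. By (\ref{abcd}), $\alpha$ is admissible.
\end{proof}

This is all the linear-fractional case requires. For general $\psi$, using (\ref{key})
on a vertical line determines the functions $m_{\alpha\beta}$ completely.

\begin{thm}\label{sum}
Let $\psi$ be as in Theorem~\ref{necessary}. For each $\alpha\in F(\psi)$, with
$\beta=\psi(\alpha)$, the limit
$$a_\alpha=\lim_{y\to+\infty}\big(\Phi_{\alpha\beta}(1+iy)-(1+iy)\big)$$
exists and lies in $\Omega$. If $\psi_\alpha=\chi^{a_\alpha}_{\alpha\beta}$, then
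\begin{equation}\label{decomp}
C_\psi\equiv\sum_{\alpha\in F(\psi)}C_{\psi_\alpha}.
\end{equation}
In particular, $C_\psi$ is compact if $F(\psi)$ is empty.
\end{thm}

\begin{proof}
Keep the notation of the last proof, with $\alpha,\beta\in E$ arbitrary. The fraction
in (\ref{key}) equals
$$\frac1{w+s_\alpha}+\frac{s_\beta-\bar v}{w+s_\alpha}\cdot\frac1{\Phi(w)+\bar v}.$$
Take $w=1+iy$ and $v=p+iy$ with $p>0$ fixed, and let $y\to+\infty$. Then
$1/(w+s_\alpha)\to0$ and $(s_\beta-\bar v)/(w+s_\alpha)\to1$. Writing
$d_y=\Phi(1+iy)-(1+iy)$, we conclude from (\ref{key}) that
$$\frac1{d_y+1+p}\to\Lap m(1+p)\qquad\mbox{for all }p>0 .$$
Suppose $m$ is not identically zero. Then the right side is nonzero for some $p$, so
$d_y$ has a finite limit $a$, with $\re a\geq-1$. It follows that
$\Lap m(1+p)=1/(a+1+p)$ for all $p>0$, whence $m=e^{-at}$. As $m\in C_0$, we have
$a\in\Omega$.

So each $m_{\alpha\beta}$ is either zero or such an exponential. By (\ref{zeroone}),
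the second case occurs exactly when $\lambda_{\alpha\beta}=1$, that is, exactly when
$\alpha\in F(\psi)$ and $\psi(\alpha)=\beta$. Now (\ref{decomp}) follows from
(\ref{rep}) and Lemma~\ref{translation}.
\end{proof}

The last assertion of Theorem~\ref{sum} is Theorem 1 of \cite{kmm2}. Theorem 2 of that
paper is the following corollary. The exclusion of two cases in its proof is done as in
\cite{kmm2}.

\begin{cor}\label{six}
Suppose $C_\psi\in\A$ is neither compact nor the identity. Then either $F(\psi)$ is a
single admissible point, or $F(\psi)=E$ and $\psi$ satisfies both {\rm(a)} and
{\rm(d)} or both {\rm(b)} and {\rm(c)}.
\end{cor}

\begin{proof}
By Theorems \ref{necessary} and \ref{sum}, $F(\psi)$ is a nonempty set of admissible
points. We need only rule out the case in which $F(\psi)=E$ and $\psi$ permutes $E$. In
that case the chain rule shows that $\psi\circ\psi$ fixes both $\zeta$ and $\eta$ with
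angular derivative $1$. A self-map of $\D$ other than the identity has at most one such
boundary point, its Denjoy--Wolff point \cite[Chapter 2]{cm}. So $\psi\circ\psi$ is the
identity and $\psi$ is an automorphism, contrary to $F(\psi)=E$.
\end{proof}

\section{Linear-fractional maps}

Since $C_\psi$ is compact when $\|\psi\|_\infty<1$, the next theorem accounts for all
linear-fractional composition operators in $\A$.

\begin{thm}[Kriete, MacCluer and Moorhouse]\label{main}
Let $\varphi$ satisfy {\rm(\ref{hyp})}, and let $\psi$ be a linear-fractional self-map
of $\D$, other than the identity, with $\|\psi\|_\infty=1$. Then $C_\psi$ belongs to
$C^*(\cp,\K)$ if and only if $\psi$ is a non-automorphism satisfying one of
{\rm(a)--(d)}.
\end{thm}

\begin{proof}
Here $F(\psi)$ is the set of points of $\partial\D$ where $|\psi|=1$. It is nonempty,
and it is the whole circle if $\psi$ is an automorphism. So necessity follows from
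Theorem~\ref{necessary}. Conversely, a non-automorphism satisfying one of (a)--(d) has
the form (\ref{chi}), and then $C_\psi\in\A$ by Lemma~\ref{translation} and
Proposition~\ref{structure}.
\end{proof}

The model also expresses these operators through the polar decomposition of $\cp$. Let
$J$ be the polar factor of $\cp$, and put
$$P=\cp^*\cp/s,\qquad Q=\cp\cp^*/s,\qquad a_0=b+i\theta\quad(b>0,\ \theta\mbox{ real}).$$
If $\re p>0$, then on any interval $[0,r]$ the function $x^p$ is a uniform limit of
polynomials $q(x)$, and also of functions $\sqrt x\,q(x)$. So for any operator $T$,
with polar factor $J_T$, the cosets of $(T^*T)^p$ and $J_T(T^*T)^p$ depend only on the
coset of $T$. Apply this to $\cp/\sqrt s\equiv W_{\zeta\eta}(e^{-a_0t})$ and to its
adjoint. The operator on the right has polar factor $W_{\zeta\eta}(e^{-i\theta t})$, so
\begin{align*}
P^p&\equiv W_{\eta\eta}(e^{-2bpt}),&
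JP^p&\equiv W_{\zeta\eta}(e^{-(2bp+i\theta)t}),\\
Q^p&\equiv W_{\zeta\zeta}(e^{-2bpt}),&
J^*Q^p&\equiv W_{\eta\zeta}(e^{-(2bp-i\theta)t}).
\end{align*}
Comparison with Lemma~\ref{translation} gives the table below, in which $a$ ranges over
$\Omega$. After a change of parameter, these are the representatives listed in Table II
of \cite{kmm2}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Condition & $\psi$ & $C_\psi$ modulo $\K$\\ \hline
(a) & $\chi^a_{\zeta\eta}$ & $s^{1/2}JP^{(a-i\theta)/(2b)}$\\ \hline
(b) & $\chi^a_{\zeta\zeta}$ & $Q^{a/(2b)}$\\ \hline
(c) & $\chi^a_{\eta\zeta}$ & $s^{-1/2}J^*Q^{(a+i\theta)/(2b)}$\\ \hline
(d) & $\chi^a_{\eta\eta}$ & $P^{a/(2b)}$\\ \hline
\end{tabular}
\end{center}

\section{The algebra of a parabolic non-automorphism}

Lemmas \ref{pw} and \ref{translation} make no use of $\varphi$. They hold for
$\alpha=\beta=\gamma$, where $\gamma$ is any point of $\partial\D$ and $s_\gamma=1$.
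The maps $\rho_a=\chi^a_{\gamma\gamma}$, $a\in\Omega$, are then the parabolic
non-automorphisms fixing $\gamma$. We recover Theorem 3 of \cite{kmm2}. Its proof there
quotes the irreducibility of $C_{\rho_a}$ from \cite{mps}; we include a direct argument.

\begin{thm}\label{parabolic}
The unital $C^*$-algebra generated by $C_{\rho_a}$ is the same for all $a\in\Omega$ and
contains $\K$. Its quotient by $\K$ is $*$-isomorphic to $C([0,1])$, with the coset of
each $C_{\rho_a}$ corresponding to $x^a$.
\end{thm}

\begin{proof}
A nonzero multiplication operator on $L^2$ is never compact. So sending $m$ to the
coset of $W_{\gamma\gamma}(m)$ embeds $C([0,\infty])$ in the Calkin algebra. By
Lemma~\ref{translation} this embedding takes $e^{-at}$ to the coset of $C_{\rho_a}$.
The function $e^{-at}$ separates the points of $[0,\infty]$, so it generates
$C([0,\infty])$. After the substitution $x=e^{-t}$, it only remains to show that the
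algebra contains $\K$.

The points $z_n=\rho_{na}(0)$ satisfy $1-|z_n|^2=4(1+n\re a)/|2+na|^2$. They violate
the Blaschke condition, so only the zero function in $H^2$ vanishes at all of them. Let
$\Pi$ be an orthogonal projection commuting with $C_{\rho_a}$. The function $f=\Pi1$
satisfies $f\circ\rho_a=f$, so $f(z_n)=f(0)$ for all $n$ and $f$ is constant. Replacing
$\Pi$ by $I-\Pi$ if necessary, we may assume $\Pi1=0$. Then
$\Pi k_{z_n}=(C_{\rho_a}^*)^n\Pi1=0$ for all $n$, and so $\Pi=0$.

Thus $C_{\rho_a}$ is irreducible, and in particular it is not normal. Its
self-commutator is therefore nonzero, and it is compact by the first paragraph. An
irreducible $C^*$-algebra containing a nonzero compact operator contains all of $\K$
\cite{con}.
\end{proof}

\section{Maps that are not linear-fractional}

For maps that are regular at the boundary, Theorem~\ref{sum} leads to a
function-theoretic test, namely Theorem 9 of \cite{kmm2}. Recall that $\psi$ has
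{\it order of contact two} at $\alpha\in F(\psi)$ if
$(1-|\psi(z)|^2)/|\psi(\alpha)-\psi(z)|^2$ is bounded above and away from zero for
$z\in\partial\D$ near $\alpha$. The comparison of such a map with linear-fractional
ones goes back to \cite{blns} and \cite{km}; here a Hilbert--Schmidt estimate suffices.

\begin{thm}\label{smooth}
Let $\psi$ be an analytic self-map of $\D$ with $F(\psi)$ finite. Suppose that $\psi$
extends analytically across each point of $F(\psi)$, and that $|\psi|$ has essential
supremum less than $1$ on the part of $\partial\D$ outside any neighborhood of
$F(\psi)$. Then $C_\psi\in\A$ if and only if every point of $F(\psi)$ is admissible and
$\psi$ has order of contact two there.
\end{thm}

\begin{proof}
By Theorem~\ref{necessary} we may assume that every $\alpha\in F(\psi)$ is admissible.
With $\beta=\psi(\alpha)$, the function $\Phi_{\alpha\beta}$ then has a Laurent
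expansion
\begin{equation}\label{laurent}
\Phi_{\alpha\beta}(w)=w+a_\alpha+O(1/w)
\end{equation}
at infinity. As $z\to\alpha$ along $\partial\D$, the number $\tau_\alpha(z)$ is purely
imaginary, so
$$s_\beta\,\frac{1-|\psi(z)|^2}{|\beta-\psi(z)|^2}
=\re\Phi_{\alpha\beta}(\tau_\alpha(z))\to\re a_\alpha .$$
Order of contact two therefore means that $a_\alpha\in\Omega$, and this is necessary by
Theorem~\ref{sum}.

Conversely, suppose each $a_\alpha$ lies in $\Omega$, and put
$\psi_\alpha=\chi^{a_\alpha}_{\alpha\beta}$. Since
$\tau_\beta^{-1}(w)=\beta-2\beta s_\beta/(w+s_\beta)$, Equation~(\ref{laurent}) gives
$\psi(z)-\psi_\alpha(z)=O(|z-\alpha|^3)$. Let $r=\max\{|\psi|,|\psi_\alpha|\}$. Both
maps have order of contact two and a nonzero derivative at $\alpha$. So on
$\partial\D$ near $\alpha$, the quantity $1-r^2$ is at least a positive multiple of
$|z-\alpha|^2$. Hence
$$\sum_{n\geq0}|\psi^n-\psi_\alpha^n|^2
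\leq|\psi-\psi_\alpha|^2\sum_{n\geq1}n^2r^{2n-2}
\leq\frac{2|\psi-\psi_\alpha|^2}{(1-r^2)^3}$$
is bounded there. Moreover $|\psi_\alpha|$ is bounded away from $1$ off any
neighborhood of $\alpha$, as is $|\psi|$ off any neighborhood of $F(\psi)$. It follows
that $\sum_n|\psi^n-\sum_\alpha\psi_\alpha^n|^2$ is essentially bounded on
$\partial\D$. Its mean value is the squared Hilbert--Schmidt norm of
$C_\psi-\sum_\alpha C_{\psi_\alpha}$, computed in the basis $\{z^n\}$. So this operator
is compact, and $C_\psi\in\A$ by Theorem~\ref{main}.
\end{proof}

Finally, both of the two-point cases in Corollary~\ref{six} occur. This is Theorem 8 of
\cite{kmm2}, where examples are built from a Riemann map and a finite Blaschke product.
Rational maps of degree two are enough.

\begin{cor}
For $\beta\in E$ let $\psi=\tau_\beta^{-1}\circ(\tau_\zeta+\tau_\eta+1)$. Then $\psi$
is continuous on $\overline\D$, $F(\psi)=E$, and $C_\psi\in\A$. The map $\psi$
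satisfies {\rm(a)} and {\rm(d)} if $\beta=\eta$, and {\rm(b)} and {\rm(c)} if
$\beta=\zeta$.
\end{cor}

\begin{proof}
The function $\tau_\zeta+\tau_\eta+1$ has poles at $\zeta$ and $\eta$, and it has real
part at least $1$ on the rest of $\overline\D$. So $\psi$ is a rational function with
$\psi=\beta$ on $E$ and $|\psi|<1$ on $\overline\D\setminus E$. If
$E=\{\alpha,\alpha'\}$, then (\ref{laurent}) holds with
$a_\alpha=1+\tau_{\alpha'}(\alpha)$, whose real part is $1$. Thus $\alpha$ is
admissible, the order of contact there is two, and Theorem~\ref{smooth} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b}
E. Berkson, Composition operators isolated in the uniform operator topology,
Proc. Amer. Math. Soc. 81 (1981), 230--232.

\bibitem{blns}
P. Bourdon, D. Levi, S. Narayan and J. Shapiro, Which linear-fractional composition
operators are essentially normal?, J. Math. Anal. Appl. 280 (2003), 30--53.

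\bibitem{con}
J. Conway, \textit{A Course in Operator Theory}, Amer. Math. Soc., Providence, 2000.

\bibitem{cow}
C. Cowen, Linear fractional composition operators on $H^2$, Integral Equations
Operator Theory 11 (1988), 151--160.

\bibitem{cm}
C. Cowen and B. MacCluer, \textit{Composition Operators on Spaces of Analytic
Functions}, CRC Press, Boca Raton, 1995.

\bibitem{gul1}
U. G\"ul, Essential spectra of quasi-parabolic composition operators on Hardy spaces of
analytic functions, arXiv:1002.4640.

\bibitem{gul2}
U. G\"ul, Parabolic non-automorphism induced Toeplitz-composition $C^*$-algebras with
piece-wise quasi-continuous symbols, arXiv:1205.6054.

\bibitem{kmm1}
T. Kriete, B. MacCluer and J. Moorhouse, Toeplitz-composition $C^*$-algebras,
J. Operator Theory 58 (2007), 135--156.

\bibitem{kmm2}
T. Kriete, B. MacCluer and J. Moorhouse, Composition operators within singly generated
composition $C^*$-algebras, Israel J. Math. 179 (2010), 449--477; arXiv:math/0610077.
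Theorem numbers refer to the version dated July 10, 2008.

\bibitem{km}
T. Kriete and J. Moorhouse, Linear relations in the Calkin algebra for composition
operators, Trans. Amer. Math. Soc. 359 (2007), 2915--2944.

\bibitem{mps}
A. Montes-Rodr\'iguez, M. Ponce-Escudero and S. Shkarin, Invariant subspaces of
parabolic self-maps in the Hardy space, Math. Res. Lett. 17 (2010), 99--107.

\bibitem{q}
K. Quertermous, Fixed point composition and Toeplitz-composition $C^*$-algebras,
arXiv:1205.5786.

\bibitem{ss}
J. Shapiro and C. Sundberg, Isolation amongst the composition operators,
Pacific J. Math. 145 (1990), 117--152.

\end{thebibliography}

\end{document}
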